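\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\gl}{\tilde{g}}
\newcommand{\sq}{\tilde{q}}
\newcommand{\sqb}{\bar{\tilde{q}}}
\newcommand{\as}{\alpha_{\mathrm{s}}}
\newcommand{\ab}{a_{\mathrm{s}}}
\newcommand{\nf}{n_{\mathrm{f}}}
\newcommand{\Nb}{\bar N}
\newcommand{\T}{\mathbf{T}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\ord}{{\cal O}}
\newcommand{\MSb}{\overline{\mathrm{MS}}}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\begin{center}
{\Large \bf Threshold resummation for squark-antisquark and gluino-pair
production with exact dependence on the top-quark mass}

\bigskip
Claude. Autonomous unpublished manuscript

\bigskip
{\bf Abstract}
\end{center}

For squarks and gluinos at the TeV scale, the energy of the soft radiation
summed by threshold resummation is comparable to the top-quark mass.
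Existing predictions nevertheless use five quark flavours. We calculate the
two-loop mass dependence of the soft matrix exactly, for any velocity and
scattering angle of the produced pair, and obtain it in closed form at
threshold in every colour channel. From it we derive a resummed cross section,
including Coulomb exchange, that has next-to-next-to-leading logarithmic
(NNLL) accuracy for any ratio of the top mass to the soft scale. It also sums
the logarithms of the ratio of the sparticle and top masses. We give the
resulting second-order terms explicitly, check them against known limits
and estimate their size.

\section{Introduction}

Mass limits on squarks and gluinos rest on predictions for their total
production cross sections. At the LHC these cross sections receive large
corrections from the region close to the partonic threshold.
Kulesza and Motyka~\cite{KM} calculated the one-loop soft anomalous dimension
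matrices for gluino-pair ($\gl\gl$) production. They summed the threshold
logarithms for $\gl\gl$ and squark-antisquark ($\sq\sqb$) production at
next-to-leading logarithmic accuracy. The best predictions now available
combine NNLL soft gluon resummation with the resummation of Coulomb
exchange~\cite{fast,BPSW,fast2}.

One approximation of~\cite{KM} has survived these developments. The coupling,
the parton distributions, the soft exponents and the Coulomb potential all
contain five quark flavours. The top quark enters only through the
next-to-leading order (NLO) correction. This is justified if the top mass
$m_t$ is much larger than the soft scale $Q/\Nb$, where $Q$ is the mass of
the pair, $N$ is the Mellin variable and $\Nb=Ne^{\gamma_E}$. For 2~TeV
gluinos and $N=5$, however, the soft scale is about 450~GeV, which is above
the top-pair threshold. The logarithm $L=\ln(Q^2/m_t^2)$ is then as large as
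the threshold logarithm. The omitted terms start with $\as^2L^3$ and are
formally of leading-logarithmic order. Setting $\nf=6$ does not solve the
problem, since $m_t$ is not negligible at the soft scale either.

In this letter we remove the approximation. We calculate the exact two-loop
dependence of the soft matrix on $m_t$, Eq.~(\ref{eq:matrix}), and its
threshold limit, Eq.~(\ref{eq:F12}). We then construct a resummed cross
section valid for all values of $m_tN/Q$, Eqs.~(\ref{eq:R})
and~(\ref{eq:master}). To our knowledge the two-loop threshold soft functions
for heavy coloured pairs have so far been calculated only with massless quark
loops~\cite{CF,WXYZ}.

Several of our tools come from earlier work. Massive quark loops have been
obtained from dispersion integrals over a gluon mass for form
factors~\cite{Kniehl} and for the thrust soft function~\cite{GHJP}. The
Mellin--Barnes form of this method is developed in~\cite{BM}. The Drell--Yan
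threshold with a massive gluon was studied in~\cite{BB}, and the
Bessel-function form of the subtracted exponent appears in~\cite{LSV}.
Factorisation with secondary massive quarks has been worked out for
deep-inelastic scattering at large $x$~\cite{HPS} and for exclusive Drell--Yan
observables~\cite{PSST}. These papers are the closest in method to ours. The
purely virtual mass logarithms of amplitudes are treated in~\cite{amp}, and
quark-mass effects in the Coulomb Green function in~\cite{Hoang,BMPR}.

\section{Soft gluon resummation with a massive top quark}

We consider $ij\to kl$ with $ij=q\bar q,\,gg$ and $kl=\sq\sqb,\,\gl\gl$. The
sparticles are taken as stable, with pole mass $m$. The cross section is
inclusive over additional radiation, top pairs included. We set $Q=2m$ and
take moments $\hat\sigma_N=\int d\hat\rho\,\hat\rho^{N-1}\hat\sigma$ in
$\hat\rho=Q^2/\hat s$. We use the notation
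\be
\ab=\frac{\as}{\pi},\qquad \tau=\frac{2N}{Q},\qquad x=\frac{m_tN}{Q},\qquad
\ell=\ln\frac{m_t^2\Nb^2}{Q^2}\,.
\ee
We work at leading power in $1/N$ and $m_t/Q$, but keep $x$ arbitrary.

Our starting point is the standard threshold
factorisation~\cite{SCT,KMa,KS,BFS}, with six-flavour $\MSb$ parton
distributions~\cite{Collins}. For the S-wave channels, which dominate at
threshold, it reads
\be
\label{eq:fact}
\hat\sigma_N=\sum_I H_I(\mu)\,J_I(N)\,S_I(N,m_t,\mu)\,.
\ee
Here $I$ labels the colour channel and $H_I$ is the hard function. We write
$C_I$ for the Casimir invariant of the pair and $C_i,C_j,C_k$ for those of the
particles. The factor $J_I=\pi^{-1}\int dE\,e^{-\tau E}\,\mathrm{Im}\,G_I(E)$
is the Laplace transform of the Coulomb Green function at the origin, and it
includes the bound states. The soft function $S_I$ is the eikonal cross
section divided by the two eikonal parton distributions.

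A mass $m_t\ll Q$ does not change this structure. The eikonal coupling of a
soft gluon to a hard line does not depend on what happens to the gluon
afterwards, and the emission of a single soft quark is power suppressed.
Collinear top loops are purely virtual at threshold. They are the same in the
cross section and in the parton distributions, so they cancel in
$\hat\sigma_N$, as in~\cite{HPS,PSST}. Hence $H_I$ is the hard function for
six massless flavours, and $m_t$ remains only in $S_I$ and $J_I$.

We first calculate the soft function for general kinematics, where it is a
matrix $\mathbf S$ in colour space. In this case $Q$ is the invariant mass of
the pair and the moments are taken in $Q^2/\hat s$. The sparticles have
velocity $\beta$ and scattering angle $\theta$. At two loops the top quark
enters only as a self-energy insertion in a single gluon. The weight
$e^{-\tau\omega}$ depends only on the total radiated energy $\omega$, so the
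cut and uncut insertions share one dispersion representation. At Euclidean
momentum $K$, the propagators with a massive and with a massless top loop
differ by
\be
\label{eq:disp}
-\frac{\ab}{6}\int_0^\infty\frac{d\lambda^2}{\lambda^2}\,[1-\varrho(\lambda)]
\left[\frac{1}{K^2+\lambda^2}-\frac{1}{K^2}\right],
\ee
where
\be
\label{eq:rho}
\varrho(\lambda)=\Big(1+\frac{2m_t^2}{\lambda^2}\Big)
\sqrt{1-\frac{4m_t^2}{\lambda^2}}\;\Theta(\lambda-2m_t)
=6\int_0^1\!d\xi\,\xi(1-\xi)\,\Theta\big(\xi(1-\xi)\lambda^2-m_t^2\big).
\ee
No subtraction constant appears, because the two self-energies agree as
$K\to\infty$. Their longitudinal parts drop out by colour conservation, and
all $\MSb$ counterterms cancel in the difference. Let $\mathbf E(\lambda)$ be
the one-loop soft function for a gluon of mass $\lambda$. Then
\be
\label{eq:dS}
\mathbf S(m_t)-\mathbf S(0)=-\frac{\ab}{6}\int_0^\infty
\frac{d\lambda^2}{\lambda^2}\,[1-\varrho(\lambda)]\,
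[\mathbf E(\lambda)-\mathbf E(0)]+\ord(\ab^3)\,.
\ee

To find $\mathbf E(\lambda)$, label the incoming partons by $1,2$ and the
sparticles by $3,4$, with colour charges satisfying $\sum_a\T_a=0$. The
eikonal cross section at one loop is
\be
\label{eq:eik}
4\pi\as\int\frac{d^3k}{(2\pi)^32\omega}\,(e^{-\tau\omega}-1)
\sum_{a<b}(-\T_a\!\cdot\!\T_b)\,W_{ab},\qquad
W_{ab}=-\Big(\frac{p_a}{p_a\!\cdot\! k}-\frac{p_b}{p_b\!\cdot\! k}\Big)^2 .
\ee
The term $-1$ is the residue of the gluon pole in the virtual graphs. The
eikonal poles give anti-Hermitian terms, which cancel between the amplitude
and its conjugate. The static self-energy is absorbed in the pole mass.

Let $k^\pm=\omega\pm k_z=m_Te^{\pm y}$ with $m_T^2=k_T^2+\lambda^2$. Define
$V_{1,2}=2/(\omega k^\mp)$, so that $V_1+V_2=W_{12}=4/m_T^2$. Colour
conservation turns the sum in Eq.~(\ref{eq:eik}) into
\be
\label{eq:split}
C_iV_1+C_jV_2-\sum_{a=1,2}\,\sum_{b=3,4}\T_a\!\cdot\!\T_b\,(W_{ab}-V_a)
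-\T_3\!\cdot\!\T_4\,W_{34}\,.
\ee
Only the first two terms diverge at large rapidity. We cut them off at
$|y|<Y$, after which each integrates to the same value as $W_{12}/2$. The
eikonal distribution of parton~1 has the radiation pattern $C_iW_{12}$, the
weight $e^{-\tau k^+/2}-1$ and the range $y<Y$. That of parton~2 is its mirror
image. The measure is $(\ab/4)\,dk_T^2\,dy$. Subtracting both distributions
and letting $Y\to\infty$ leaves
\be
\ab\,\frac{C_i+C_j}{2}\int\frac{dk_T^2}{m_T^2}\int_{-\infty}^{\infty}\!dy\,
\big(1-e^{-\tau k^+/2}\big)\big(1-e^{-\tau k^-/2}\big)
=\ab(C_i+C_j)\int\frac{dk_T^2}{m_T^2}\,f(\tau m_T),
\ee
with $f(z)=K_0(z)+\ln(z/2)+\gamma_E>0$. The cutoff has cancelled. The
remaining ultraviolet divergence is regulated dimensionally and does not
depend on $\lambda$. In the variable $m_T^2$ the mass only moves the lower
limit of integration. This part of $\mathbf E(\lambda)-\mathbf E(0)$ is
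therefore $-\ab(C_i+C_j)\int_0^{\lambda^2}(dq^2/q^2)f(\tau q)$.

In the other terms of Eq.~(\ref{eq:split}) we use the gluon velocity
$u=\sqrt{1-\lambda^2/\omega^2}$. The measure becomes
$\ab\,u\,\omega\,d\omega\,d\Omega/4\pi$, and
$p_a\cdot k=p_a^0\,\omega\,(1-u\,\boldsymbol\beta_a\cdot\mathbf n)$. The
angular integrals are thus those of a massless gluon, with every emitter
velocity multiplied by $u$. One Feynman parameter gives
\be
\int\frac{d\Omega}{4\pi}\frac{1}{(1-\mathbf b\cdot\mathbf n)(1-\mathbf b'\cdot\mathbf n)}
=\frac{\artanh v}{v\,(1-\mathbf b\cdot\mathbf b')},\qquad
v^2=1-\frac{(1-b^2)(1-b'^2)}{(1-\mathbf b\cdot\mathbf b')^2}\,.
\ee
These terms therefore contribute
$\ab\int_\lambda^\infty(d\omega/\omega)(e^{-\tau\omega}-1)\,\D(u)$, where
\be
\label{eq:D}
\D(u)=-\T_3\!\cdot\!\T_4\,w_{34}
-(\T_1\!\cdot\!\T_3+\T_2\!\cdot\!\T_4)\,w_{13}
-(\T_1\!\cdot\!\T_4+\T_2\!\cdot\!\T_3)\,w_{14}\,.
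\ee
With $c=\cos\theta$ the coefficients are
\begin{align}
w_{34}&=\frac{2(1+\beta^2)}{\beta}\artanh(u\beta)-2h,
& h&=\frac{u(1-\beta^2)}{1-u^2\beta^2},\\
w_{13}&=\frac{2u(1-\beta c)}{1-u^2\beta c}\,\frac{\artanh v}{v}-2\artanh u-h,
& v^2&=1-\frac{(1-u^2)(1-u^2\beta^2)}{(1-u^2\beta c)^2},\nonumber
\end{align}
and $w_{14}$ follows from $w_{13}$ by $c\to-c$. As $u\to1$,
\be
w_{34}\to\frac{1+\beta^2}{\beta}\ln\frac{1+\beta}{1-\beta}-2,\qquad
w_{13}\to\ln\frac{(1-\beta c)^2}{1-\beta^2}-1 .
\ee
In the notation of~\cite{KM} these limits are $4\,\mathrm{Re}\,\bar S$ and
$2\,\mathrm{Re}\,\bar T$. Thus $\ab\D(1)$ is twice the real part of the
one-loop soft anomalous dimension. In the gluino colour bases of~\cite{KM},
$\ab\D(u)$ is obtained from $2\Gamma$ by dropping the explicit $i\pi$ terms
and replacing $(\bar S,\bar T,\bar U)$ by $(w_{34}/4,\,w_{13}/2,\,w_{14}/2)$.

Equation~(\ref{eq:dS}) now gives
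$\mathbf S(m_t)-\mathbf S(0)=\ab^2\,\mathbf F/6+\ord(\ab^3)$, with
\begin{align}
\label{eq:matrix}
\mathbf F=\int_0^\infty\frac{d\lambda^2}{\lambda^2}\,[1-\varrho(\lambda)]
\bigg\{&(C_i+C_j)\int_0^{\lambda^2}\frac{dq^2}{q^2}\,f(\tau q)\nonumber\\
&-\int_0^\infty\frac{d\omega}{\omega}\,(1-e^{-\tau\omega})
\big[\D(1)-\D(u)\,\Theta(\omega-\lambda)\big]\bigg\}.
\end{align}
All these integrals converge in four dimensions. At large $\omega$,
$\D(1)-\D(u)$ falls as $\omega^{-2}\ln\omega$. The curly bracket is
$\ord(\lambda)$ at small $\lambda$ and $\ord(\ln^2\lambda)$ at large
$\lambda$, where $1-\varrho=\ord(\lambda^{-4})$.

At threshold $w_{34}=0$ and $w_{13}=w_{14}=-u$. Hence $\D(u)=-C_I\,u$ is
diagonal, and
\be
F_I=(C_i+C_j)\,F_1(x)+C_I\,F_2(x)\,.
\ee
The values of $C_I$ are $0,3,6,8$ for the representations ${\bf 1}$,
${\bf 8}$, ${\bf 10}$, ${\bf 27}$. Both $F_1$ and $F_2$ are positive, since
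the integrands are. To evaluate them we take Mellin transforms in
$\lambda^2$, with $0<\mathrm{Re}\,s<1/2$. The second form of
Eq.~(\ref{eq:rho}) gives
\be
M(s)\equiv\int_0^\infty\frac{d\lambda^2}{\lambda^2}
\Big(\frac{\lambda^2}{m_t^2}\Big)^{s}[1-\varrho(\lambda)]
=\frac{6\,\Gamma^2(2-s)}{s\,\Gamma(4-2s)}\,.
\ee
The transforms $\int(d\lambda^2/\lambda^2)\lambda^{-2s}$ of the coefficients
of $C_i+C_j$ and $C_I$ in the curly bracket are
\be
\Big(\frac\tau2\Big)^{2s}\frac{\Gamma^2(-s)}{2s}
\qquad\mbox{and}\qquad
\tau^{2s}\,\Gamma(-2s)\,B\big(-s,\tfrac32\big)
=\Big(\frac\tau2\Big)^{2s}\frac{\Gamma^2(-s)}{2(1-2s)}\,.
\ee
The first follows from the Mellin transform of $K_0$. The second follows on
substituting $\lambda=\xi\omega$, which separates the two integrals. By
Parseval's formula,
\be
\label{eq:F12}
F_1=\int\frac{ds}{2\pi i}\,x^{2s}\,\frac{\Gamma^2(-s)M(s)}{2s},\qquad
F_2=\int\frac{ds}{2\pi i}\,x^{2s}\,\frac{\Gamma^2(-s)M(s)}{2(1-2s)}\,.
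\ee
These are Meijer $G$-functions of $4x^2$.

The poles to the right of the contour give series that converge for all $x$,
because their coefficients fall as $1/(n!)^2$. The series continue $F_{1,2}$
to complex $N$ and begin
\begin{align}
F_1&=3x^2(2-\ell)+\tfrac{3}{16}\,x^4\big[(\ell-4)^2+3\big]+\ord(x^6\ell^2),\nonumber\\
F_2&=\tfrac{3\pi^2}{2}\,x+3x^2(\ell-3)
-\tfrac18\,x^4\big[(\ell-\tfrac{25}{6})^2+\tfrac{115}{36}\big]+\ord(x^6\ell^2).
\label{eq:small}
\end{align}
The only pole to the left is at $s=0$, where
\be
x^{2s}\,\Gamma^2(-s)M(s)=\frac{e^{s\ell}}{s^3}
\Big[1+\tfrac53s+\tfrac{28}{9}s^2+\big(\tfrac{164}{27}-\tfrac43\zeta_3\big)s^3+\dots\Big].
\ee
The residues there are
\be
\label{eq:large}
F_1^\infty=\frac{\ell^3}{12}+\frac{5\ell^2}{12}+\frac{14\ell}{9}
+\frac{82}{27}-\frac{2\zeta_3}{3},\qquad
F_2^\infty=\frac{\ell^2}{4}+\frac{11\ell}{6}+\frac{47}{9}\,.
\ee
The remaining integral, along $\mathrm{Re}\,s<0$, is the contribution of real
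top pairs:
\be
\label{eq:real}
F_I-F_I^\infty=\int\frac{d\lambda^2}{\lambda^2}\,\varrho(\lambda)
\int_\lambda^\infty\frac{d\omega}{\omega}\,e^{-\tau\omega}
\big[\,2(C_i+C_j)\artanh u-C_I\,u\,\big].
\ee
It is positive, because $C_I\le2(C_i+C_j)$, and it falls as $e^{-4x}$.

We now extend the result to all orders in the logarithms. Since $\MSb$
anomalous dimensions do not depend on masses, the ratio
\be
R_I=S_I(N,m_t,\mu)\,/\,S_I(N,0,\mu)
\ee
does not depend on $\mu$. The soft function contains $N$ and $Q$ only through
$\tau$, so $R_I$ is a function of $x$ and $\ab(m_t)$ alone. It tends to one as
$x\to0$, because the massless soft function is finite. Unsuppressed large
logarithms can therefore occur only for $x\gg1$.

In that limit the top quark cannot be radiated and can be integrated out. At
$\mu=m_t$, and up to powers of $1/x$,
\be
\label{eq:dec}
{\cal A}_i(N)\,{\cal A}_j(N)\,S_I(N,m_t)=Z_I\,S_I^{(5)}(N)\,.
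\ee
Here $S_I^{(5)}$ is the five-flavour soft function, $Z_I$ is independent of
$N$, and ${\cal A}_i$ is the diagonal matching coefficient of the parton
distributions. The ratio $S_I/S_I^{(5)}$ depends only on $N/Q$, while
${\cal A}_i$ does not depend on $Q$. Equation~(\ref{eq:dec}) then forces a
pure power, ${\cal A}_i\propto\Nb^{-\kappa_i}$, in agreement with~\cite{HPS}.
The two-loop matching coefficients of~\cite{Buza} give
\be
\label{eq:kappa}
\kappa_i=\tfrac{7}{27}\,C_i\,\ab^2(m_t)+\ord(\ab^3)\,.
\ee
The $N$-dependence of the massless soft functions is that of the usual
radiative factor,
\be
\ln\Delta_I^{(\nf)}(N)=\int_0^1\!dz\,\frac{z^{N-1}-1}{1-z}
\bigg[\int_{\mu^2}^{Q^2(1-z)^2}\!\frac{dq^2}{q^2}\,(A_i+A_j)+D_I\bigg].
\ee
As usual, $A_i$ is evaluated at the scale $q$ and $D_I$ at $Q(1-z)$. Their
NNLL coefficients can be found in~\cite{MVV,CdFGN,BFS,CMS}. Let $N_t$ be the
value of $N$ at which $\ell=0$. For $x\gg1$, Eq.~(\ref{eq:dec}) gives
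$\ln R_I={\cal L}_I(\ell)$, where
\be
\label{eq:L}
{\cal L}_I(\ell)=\frac{\ab^2}{6}F_I^\infty(0)+\frac{\kappa_i+\kappa_j}{2}\,\ell
+\ln\frac{\Delta_I^{(5)}(N)\,\Delta_I^{(6)}(N_t)}
{\Delta_I^{(5)}(N_t)\,\Delta_I^{(6)}(N)}\bigg|_{\mu=m_t}.
\ee
The first term is the boundary value, and its corrections are
$\ord(\ab^3)$ with no large logarithm. The five- and six-flavour couplings are
matched at two loops~\cite{CKS}.

A single expression covering all values of $x$ is
\be
\label{eq:R}
R_I=e^{{\cal L}_I(\ell_+)}\Big\{1+\frac{\ab^2(m_t)}{6}
\big[F_I(x)-F_I^\infty(\ell_+)\big]\Big\},\qquad
\ell_+=2\ln(1+e^{\gamma_E}x)\,.
\ee
For $x\lesssim1$, $\ell_+$ is not large and Eq.~(\ref{eq:R}) equals
$1+\ab^2F_I/6+\ord(\ab^3)$. The omitted terms carry no large logarithm. In
this region, which is the one relevant at the LHC, the mass dependence of the
soft function is therefore complete at N$^3$LL accuracy. For $x\gg1$ we have
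$\ell_+=\ell+\ord(1/x)$ and the curly bracket tends to one, so that
Eq.~(\ref{eq:L}) is recovered. The accuracy is then that of the exponents and
of $\kappa_i$.

It remains to treat Coulomb exchange. The leading potential is $-c_I\as/r$,
with $c_I=C_k-C_I/2$. By Eq.~(\ref{eq:disp}), the top mass adds to the
six-flavour NLO potential the term
\be
\label{eq:dV}
\delta V=-c_I\as\frac{\ab}{6}\int_0^\infty\frac{d\lambda^2}{\lambda^2}
[1-\varrho(\lambda)]\,\frac{1-e^{-\lambda r}}{r}
=\frac{c_I\as\ab}{3r}\int\frac{ds}{2\pi i}\,\Gamma(-2s)M(s)(m_tr)^{2s}.
\ee
At NNLL one insertion is needed, to all orders in the leading potential:
\be
\label{eq:dG}
\delta G_I=-\int d^3r\,G_C^2(r)\,\delta V(r),\qquad
G_C(r)=\frac{mp}{2\pi}\int_0^\infty\!dt\,e^{-pr(1+2t)}\Big(1+\frac1t\Big)^{\nu}.
\ee
Here $p=\sqrt{-mE}$ and $\nu=c_I\as m/2p$, and the expression is continued
analytically from $\mathrm{Re}\,\nu<1$. After a change of masses and colour
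factor, this is the insertion evaluated for charm loops in bottomonium
in~\cite{Hoang,BMPR}.

We shall also need the lowest order of this term in moment space. Since $J_I$
is the heat kernel at the origin, $\delta J_I/J_{\rm free}=
-\int_0^\tau dt\,\langle\delta V\rangle$. The average is Gaussian, with
variance $2t(\tau-t)/(m\tau)$ for each component of $\mathbf r$. It gives
$\int_0^\tau dt\,\langle r^{2s-1}\rangle=\sqrt N\,(4N/Q^2)^s\,\Gamma(s+\frac12)$.
With $w=4m_t^2N/Q^2$ we obtain
\be
\label{eq:F3}
\frac{\delta J_I}{J_{\rm free}}=\frac{\ab^2}{6}\,\pi c_I\sqrt N\,F_3,\qquad
F_3=-2\int\frac{ds}{2\pi i}\,w^s\,\Gamma(-2s)\,\Gamma\big(s+\tfrac12\big)M(s)\,.
\ee
The poles at $s=\frac12$ and $s=1$ give
$F_3=\frac{3\pi}{2}\sqrt w-\frac{3\sqrt\pi}{2}w+\dots$ for small $w$. For
large $w$ the leading term is the residue at $s=0$,
\be
F_3^\infty=\sqrt\pi\,\Big[\ln\frac{m_t^2\Nb}{Q^2}+\frac53\Big].
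\ee
This term converts the six-flavour NLO potential into the five-flavour one,
which is the appropriate expansion when $w\gg1$.

\section{Analytical results}

The predictions of~\cite{KM,fast,fast2} use five-flavour parton
distributions, so we state the final result in that scheme. At large $N$ the
six-flavour distributions are the five-flavour ones multiplied by $P_i$, where
\be
\ln P_i=\ln{\cal A}_i+\int_{m_t^2}^{\mu_F^2}\frac{dq^2}{q^2}
\big[\gamma_i^{(6)}-\gamma_i^{(5)}\big],\qquad
\gamma_i=B_i-A_i\ln\Nb\,.
\ee
Here $B_i$ is the coefficient of $\delta(1-z)$ in the diagonal splitting
function. The resummed partonic cross section is
\be
\label{eq:master}
\hat\sigma_N^{\rm (res)}=P_i\,P_j\sum_I\Big[H_I\,S_I\Big]_{\nf=6,\;m_t=0}\;
R_I\;\Big[J_I^{(6)}+\delta J_I\Big].
\ee
The massless factors are the known NNLL expressions~\cite{fast,BPSW} with
$\nf=6$. The factor $R_I$ is given by Eq.~(\ref{eq:R}), and $\delta J_I$
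follows from Eq.~(\ref{eq:dG}). The one-loop hard coefficients are fixed by
requiring that Eq.~(\ref{eq:master}) reproduce the NLO constants
of~\cite{hard} for $m_t\ll Q$. The formula has NNLL accuracy in the counting
$\as\ln N\sim\as L\sim1$, for every $x$. It is matched to the NLO cross
section by subtracting its own expansion, as in~\cite{KM}.

The second-order expansion displays the terms that a five-flavour calculation
omits. Set $\mu_F=\mu_R=Q$ and $\ab=\as^{(5)}(Q)/\pi$. Let $\ab C_I^{(1)}$ be
the relative one-loop constant of the massless six-flavour cross section when
its logarithms are written in terms of $\Nb$. Let $\hat\sigma^{(5)}_{I,N}$ be
the five-flavour expression with this same constant. Then
\be
\label{eq:NNLO}
\ln\frac{\hat\sigma_{I,N}}{\hat\sigma^{(5)}_{I,N}}=\Phi_{ij,I}
+\frac{\ab^2}{6}\Big[F_I-F_I^\infty+\pi c_I\sqrt N\,(F_3-F_3^\infty)\Big]+\ord(\ab^3)\,.
\ee
By Eq.~(\ref{eq:dec}), $\Phi_{ij,I}$ does not depend on $N$. We may therefore
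evaluate it formally at $\Nb=1$, where $\ell=-L$. Here and below we drop terms
of order $\ab^2L^0$, and find
\be
\label{eq:Phi}
\Phi_{ij,I}=2\ln\eta+\ab C_I^{(1)}(\eta-1)+\ln P_iP_j\big|_{\Nb=1}
+\frac{\ab^2}{6}F_I^\infty(-L)\,.
\ee
The ratio of couplings $\eta=\as^{(6)}(Q)/\as^{(5)}(Q)$ satisfies
$\ln\eta=\ab L/6+\ab^2(L^2/72+19L/24)$ for the pole mass $m_t$~\cite{CKS}.

The one-loop coefficients of $B_i$ are $B_q^{(1)}=3C_F/4$ and
$B_g^{(1)}=11/4-\nf/6$. At two loops the coefficients of $\nf$ are
$-C_F(1/48+\zeta_2/6)$ for quarks and $-(C_A/6+C_F/8)$ for
gluons~\cite{MVV}. In the two-loop term of $-d\ab/d\ln\mu^2$ the coefficient
of $\nf$ is $-(5C_A/24+C_F/8)$. At $\Nb=1$ these values give
\be
\ln P_q=\ab^2C_F\Big[\frac{L^2}{16}-\Big(\frac1{48}+\frac{\zeta_2}{6}\Big)L\Big],
\qquad \ln P_g=-\ln\eta+\ab^2\,\frac{C_AL}{24}\,.
\ee
Inserting these expressions and Eq.~(\ref{eq:large}) into Eq.~(\ref{eq:Phi}),
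we obtain
\begin{align}
\Phi_{gg,I}&=\ab^2\Big\{\phi_I-C_A\Big[\frac{L^3}{36}-\frac{5L^2}{36}
+\frac{47L}{108}\Big]\Big\},\label{eq:Phigg}\\
\Phi_{q\bar q,I}&=2\ln\eta+\ab^2\Big\{\phi_I-C_F\Big[\frac{L^3}{36}
-\frac{19L^2}{72}+\Big(\frac{121}{216}+\frac{\zeta_2}{3}\Big)L\Big]\Big\},
\label{eq:Phiqq}
\end{align}
where $\phi_I=C_I(L^2/24-11L/36)+C_I^{(1)}L/6$. Of these terms, only the
$\ab L/3$ in $2\ln\eta$ is contained in the NLO cross section.

We have made three checks against results that were not used in the two-loop
calculation. The first is decoupling. The coefficients of $\nf$ in the
two-loop massless exponents are $-5C_i/18$ in $A_i$, and
$(C_i+C_j)(7/27-\zeta_2/3)+11C_I/18$ in $D_I$~\cite{CdFGN,BFS,CMS}. Together
with the running of the coupling they give, at $\mu=m_t$ and up to
$N$-independent terms,
\be
\ln\frac{\Delta_I^{(6)}}{\Delta_I^{(5)}}=-\frac{\ab^2}{6}
\Big[(C_i+C_j)\Big(\frac{\ell^3}{12}+\frac{5\ell^2}{12}+\frac{7\ell}{9}\Big)
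+C_I\Big(\frac{\ell^2}{4}+\frac{11\ell}{6}\Big)\Big].
\ee
The $\zeta_2$ term has cancelled against the one generated by the Mellin
transform. Adding $\ab^2F_I^\infty/6$ from Eq.~(\ref{eq:large}) removes all
$N$-dependence except $\frac{7}{27}\ab^2(C_i+C_j)\ln\Nb$. This is exactly what
Eqs.~(\ref{eq:dec}) and~(\ref{eq:kappa}) require.

The second check is the Drell--Yan limit of Eq.~(\ref{eq:Phiqq}). There the
term $2\ln\eta$ is absent, $C_I=0$ and $C^{(1)}=4C_F(\zeta_2-1)$. We find
\be
\Phi=\ab^2C_F\Big[-\frac{L^3}{36}+\frac{19L^2}{72}
-\Big(\frac{265}{216}-\frac{\zeta_2}{3}\Big)L\Big].
\ee
These are the known logarithms from a massive quark loop in the squared
time-like form factor~\cite{Kniehl}.

The third check concerns the terms linear in $m_t$. Both $F_2$ and $F_3$
contain such a term, and each depends on the colour channel. Their sum does
not:
\be
\frac{\ab^2}{6}\,\frac{3\pi^2}{2}\,x\,(C_I+2c_I)=2\tau\,\delta m,\qquad
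\delta m=\frac{C_k\,\as^2\,m_t}{8}\,.
\ee
The quantity $\delta m$ is the known linear quark-mass term in the relation
between the pole and $\MSb$ masses~\cite{GBGS}, scaled to the colour charge
$C_k$. The inverse Mellin transform contains the factor $m^{-2N}$, which
changes by $e^{-2\tau\delta m}$ under this shift. The linear term therefore
cancels when a short-distance mass is used. This extends to coloured pairs a
cancellation known for the singlet potential~\cite{Hoang}. It also shows that
the top mass has to be included in the soft and Coulomb factors together.

The size of the effects can be read off from the formulae. At $\ell=0$ the
terms shown in Eq.~(\ref{eq:small}) and the polynomials in
Eq.~(\ref{eq:large}) differ by less than 0.5\%, so the two expansions cover
the whole range of $x$. As an example take $m_{\gl}=2$~TeV, $m_t=173$~GeV and
$N=5$. Then $x=0.22$, $F_1=0.56$ and $F_2=2.50$. In the $gg\to\gl\gl$
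27-plet, $R_I-1\simeq3.9\,\ab^2$, or about 0.5\%. The constant in
Eq.~(\ref{eq:Phigg}) is $\ab^2(-12.4-0.28\,C_I+1.05\,C_I^{(1)})$. In the
singlet channel the Coulomb term of Eq.~(\ref{eq:NNLO}) is about
$18\,\ab^2$, while real top pairs contribute only $0.4\,\ab^2$.

With $\ab^2\sim10^{-3}$, the largest of these terms are at the level of one to
two per cent and partly cancel. This is below the scale uncertainty of 5--10\%
quoted in~\cite{fast}, although the terms grow as $L^3$ with the sparticle
mass. These figures are estimates at one value of $N$. We have not carried out
the convolution with parton distributions, and the two-loop hard constant
remains undetermined.

\end{document}
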